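# The long neck theorem without boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shi's scalar-mean curvature comparison theorem for the long neck problem on odd-dimensional spin manifolds, including the borderline case. We double the manifold, extend the metric arbitrarily, and give the Dirac operator a large constant mass on the added half. The proof needs only the spectral flow on a closed manifold, the Lichnerowicz formula and the divergence theorem. The same estimate proves the even-dimensional theorem of Cecchini and Zeidler.

## 1. Introduction

Let $\nu$ be the outward unit normal of a Riemannian $n$-manifold $M$ with boundary. Let $H=\frac1{n-1}\operatorname{div}_{\partial M}\nu$ be the mean curvature, so that the unit ball has $H=1$. A map $f$ to the unit sphere $S^n$ is *area-decreasing* if the operator norm $|\Lambda^2df|$ is at most $1$. If $f$ is locally constant near $\partial M$, its degree is the signed count of the preimages of a regular value.

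**Theorem** (Shi [14, Theorem 1.5] for odd $n$; Cecchini–Zeidler [4, Theorem 1.4] for even $n$ and $\sigma=1$). *Let $(M,g)$ be a compact connected Riemannian spin manifold of dimension $n\ge2$ with nonempty boundary. Let $f:M\to S^n$ be smooth, area-decreasing and locally constant near $\partial M$. Let $\sigma>0$ and $0<l<\frac{\pi}{\sigma n}$. Suppose that*

- *$\operatorname{scal}\ge n(n-1)$ on $\operatorname{supp}df$, and $\operatorname{scal}\ge\sigma^2n(n-1)$ on $M$;*
- *$H\ge-\sigma\tan(\frac12\sigma nl)$;*
- *$\operatorname{dist}(\operatorname{supp}df,\partial M)\ge l$.*

*Then $\deg f=0$.*

Taking $l$ close to $\frac\pi{\sigma n}$ shows that no assumption on $H$ is needed if the distance is at least $\frac\pi{\sigma n}$. This answers Gromov's long neck problem [9] for spin manifolds.

### Previous proofs

Cecchini [3] proved the first long neck principle. It has no mean curvature term, and in odd dimensions it requires $f$ to be constant near the boundary. Cecchini and Zeidler [4] brought in the mean curvature through Callias operators with local boundary conditions.

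Shi's proof [14] for odd $n$ starts from the closed-manifold computations of Li, Su and Wang [10]. It then needs:

1. the Bär–Ballmann theory of elliptic boundary value problems;
2. a splitting formula for the spectral flow, proved by deforming boundary conditions in the self-adjoint Fredholm Grassmannian, following Brüning–Lesch and Kirk–Lesch;
3. a second map $M\to S^n$ to build a Gromov–Lawson pair, and two vanishing arguments for auxiliary spectral flows;
4. the spectral estimate of [4] on manifolds with boundary, which uses the boundary Dirac operator.

The later treatments known to me keep the boundary value problem. This applies to Liu's noncompact boundary theorem [12]. It also applies to Chen and Su's foliated version of the Theorem [5], which is stated for distance strictly greater than $l$. The doubling argument of Liu and Liu [13] avoids boundary conditions, but it requires $H\ge0$.

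### What is new

The statement is known; the proof is new. It uses none of items 1–4, and no result from the long neck literature. Its inputs are the three standard facts about closed manifolds in Section 2, all of which Shi's proof also uses. There are two main points.

- On a closed manifold, the spectral flow produces a zero mode for *every* bounded potential vanishing near one fibre of $f$, even a discontinuous one. Letting the mass matrix move with the flow parameter makes the second map unnecessary.
- If the potential jumps to a large constant across $\partial M$, completing one square controls the whole added half, whatever its curvature. The mean curvature enters only as the divergence of a vector field.

### Ideas from elsewhere

The family of connections and its Llarull-type curvature bound are those of [10]; we verify what we need. The block operator, the tangent potential and the use of $|Du|^2\le n|\nabla u|^2$ follow [3, 4]. Deformed Dirac operators on a closed manifold, with a small cutoff potential, were used for the noncompact Llarull theorem in [15, 11].

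That a large exterior mass imitates a boundary condition is familiar from the MIT bag model [1, 6] and from domain-wall fermions [7]. We use no result from those papers, and the mass here stays finite.

## 2. Standard facts

Let $X$ be a closed Riemannian spin $n$-manifold with complex spinor bundle $\mathbb S$. A twisted Dirac operator $D$ on $\mathbb S\otimes E$ is self-adjoint with domain $H^1$ and has compact resolvent. The same holds after adding a bounded self-adjoint operator.

**(L) Lichnerowicz formula.** For $u\in H^1$,
$$\int_X|Du|^2=\int_X|\nabla u|^2+\langle\mathcal Ru,u\rangle,\qquad \mathcal R=\tfrac14\operatorname{scal}+\sum_{i<j}e_i\cdot e_j\otimes R^E(e_i,e_j).$$

**(S) Spectral flow** [2]. A norm-continuous path of bounded self-adjoint perturbations of $D$ has an integer spectral flow. It is additive under concatenation and direct sums. It is invariant under unitary conjugation and under homotopies with fixed endpoints. It vanishes for constant paths and for paths of invertible operators.

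**(G) Spectral flow formula** (Atiyah–Patodi–Singer, Getzler; see [8]). Let $n$ be odd and let $\rho:X\to U(k)$ be smooth. Let $\mathcal D_t$ be the Dirac operator twisted by the connection $d+t\rho^{-1}d\rho$ on $\mathbb C^k$. Then
$$\operatorname{sf}(\mathcal D_t)_{t\in[0,1]}=\int_X\hat A(X)\wedge\sum_{j}c_j\operatorname{tr}\big((\rho^{-1}d\rho)^{2j+1}\big),$$
where the $c_j$ are nonzero constants depending only on $j$ and $n$.

## 3. Proof for odd $n$

Suppose that $\deg f\neq0$. Put $\Sigma=\partial M$ and
$$\lambda=\frac{n-1}n,\qquad a=\frac{\sigma n}2,\qquad q=\frac14\Big(\operatorname{scal}-n(n-1)|\Lambda^2df|\Big).$$
Let $r=\operatorname{dist}(\cdot,\Sigma)$ on $M$, and let $A$ be the closure of $\{r<l\}$. The hypotheses give
$$q\ge0\ \text{ on }M,\qquad df=0\ \text{ and }\ q\ge\lambda a^2\ \text{ on }A,\qquad \tfrac n2H\ge-a\tan(al). \tag{1}$$

### Step 1. Closing up

Let $X=M\cup_\Sigma N$ be the double of $M$, where $N$ is the second copy. It is a closed connected spin manifold. Extend $g$ to any smooth metric on $X$. Let $\Sigma\times[0,\delta)\subset N$, with $\delta<1$, be a geodesic collar with normal coordinate $s$. Fix a smooth compactly supported function $\beta:[0,\delta)\to[0,1]$ that equals $1$ near $0$.

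Choose a regular value $p$ of $f$. Since $df=0$ on $A$, we have $p\notin f(A)$. Identify $S^n\setminus\{p\}$ with $\mathbb R^n$. Extend $f$ by $f(y,s)=\beta(s)f(y)$ on the collar and by $0$ on the rest of $N$.

The extension $f:X\to S^n$ is smooth. It has the same degree, because $p$ has no new preimages. The function $q$ is now defined on $X$, and the open set
$$\Omega=X\setminus f^{-1}(p)$$
contains $A\cup N$. After rotating the sphere, assume $p=-o$, where $o=(1,0,\dots,0)$.

### Step 2. A zero mode for every potential

Let $k=2^{(n-1)/2}$. Choose anticommuting skew-Hermitian $k\times k$ matrices $\gamma_1,\dots,\gamma_n$ with $\gamma_j^2=-1$. For $x\in\mathbb R^{n+1}$ set $\gamma(x)=x_0+\sum_jx_j\gamma_j$. Then $\gamma(x)^*\gamma(x)=|x|^2$, so $\gamma$ maps $S^n$ to $U(k)$.

The form $\omega=\gamma^{-1}d\gamma$ on $S^n$ is skew-Hermitian, and $\omega(v)^*\omega(v)=\gamma(v)^*\gamma(v)=|v|^2$. Hence it satisfies the Clifford relation $\omega(v)^2=-|v|^2$. This has two consequences.

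**(i)** The curvature of $d+t\omega$ is $R(v,w)=-t(1-t)[\omega(v),\omega(w)]$. For $t\in[0,1]$ its norm is $2t(1-t)|v\wedge w|\le\frac12|v\wedge w|$.

**(ii)** For an orthonormal basis $v_1,\dots,v_n$, the product $\omega(v_1)\cdots\omega(v_n)$ is a nonzero scalar. Indeed, it is invertible and central, and a Clifford module of dimension $k$ is irreducible. So $\operatorname{tr}(\omega^n)$ vanishes nowhere, and $\int_{S^n}\operatorname{tr}(\omega^n)\ne0$.

Put $\rho=\gamma\circ f$. On $S=\mathbb S\otimes(\mathbb C^k\oplus\mathbb C^k)$ use the Clifford multiplication $c(v)=v\cdot\otimes\operatorname{diag}(1,-1)$ and the connection $\nabla^t$ induced by $(d+t\rho^{-1}d\rho)\oplus d$. The Dirac operator is $D_t=\mathcal D_t\oplus(-\mathcal D_0)$.

By (i), each of the $\binom n2$ twisting terms in (L) has norm at most $\frac12|\Lambda^2df|$. Therefore
$$\int_X|D_tu|^2\ge\int_X|\nabla^tu|^2+q|u|^2. \tag{2}$$

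For $2j+1<n$, the closed forms $\operatorname{tr}(\omega^{2j+1})$ are exact on $S^n$. So (G) and (ii) give
$$\operatorname{sf}(D_t)=c_{(n-1)/2}\,\deg f\int_{S^n}\operatorname{tr}(\omega^n)\neq0. \tag{3}$$

On $\Omega$, where $f\ne-o$, define
$$w_t=\gamma\left(\frac{(1-t)o+tf}{|(1-t)o+tf|}\right)\in U(k),\qquad \theta_t=1\otimes\begin{pmatrix}0&w_t^*\\ w_t&0\end{pmatrix}.$$
Each $\theta_t$ is a self-adjoint involution of $S|_\Omega$ that anticommutes with every $c(v)$. The function
$$\kappa=\max_{t\in[0,1]}\Big|\sum_ic(e_i)\nabla^t_{e_i}\theta_t\Big|$$
is continuous on $\Omega$. It vanishes wherever $df=0$, because $w_t$ and the connection form are pulled back by $f$. In particular, $\kappa=0$ on $A$.

**Lemma.** *Let $\psi:X\to\mathbb R$ be bounded, measurable, and zero near $f^{-1}(p)$. Then $D_t+\psi\theta_t$ has a nonzero kernel in $H^1(X,S)$ for some $t\in[0,1]$.*

*Proof.* Let $U=\operatorname{diag}(\rho,1)$. Then $D_1=U^{-1}D_0U$. Since $w_0=1$ and $w_1=\rho$, we also have $\theta_1=U^{-1}\theta_0U$.

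Consider the square of operators $D_t+\tau\psi\theta_t$, with $(t,\tau)\in[0,1]^2$. Its sides $t=0$ and $t=1$ are conjugate, so they have equal spectral flow. By (S), the sides $\tau=0$ and $\tau=1$ then have equal spectral flow too. This is nonzero by (3). $\square$

We now construct a potential $\psi$ that contradicts the Lemma.

### Step 3. The potential

**On $M$.** Choose a smooth function $\chi:M\to[0,1]$ that equals $1$ near $A$ and has compact support in $M\cap\Omega\cap\{q>0\}$. For $0<\varepsilon<\frac\pi{\sigma n}-l$, define the nonnegative Lipschitz function
$$\psi=\chi\cdot a\tan\big(a(\varepsilon+\max\{l-r,0\})\big).$$
If $\varepsilon$ is small, then
$$q+\lambda\big(\psi^2-|d\psi|-\kappa\psi\big)\ge0\quad\text{a.e. on }M. \tag{4}$$

On $A$ this follows from $|d\psi|\le a^2+\psi^2$, $\kappa=0$ and $q\ge\lambda a^2$. On $M\setminus A$ we have $\psi=a\tan(a\varepsilon)\chi$. There $|d\psi|+\kappa\psi$ is uniformly $O(\varepsilon)$ and vanishes outside $\operatorname{supp}\chi$. Since $q\ge0$ on $M$ and $q$ has a positive minimum on $\operatorname{supp}\chi$, (4) follows.

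Fix such an $\varepsilon$. The boundary value of $\lambda\psi$ is the constant $b=\lambda a\tan(a(l+\varepsilon))$. By (1),
$$2b+(n-1)H=2\lambda\Big(a\tan(a(l+\varepsilon))+\tfrac n2H\Big)>0. \tag{5}$$

**On $N$.** Let $Z=(1-s^2)\beta(s)\,\partial_s$ on the collar, extended by zero to $N$. On $\Sigma$ we have $Z=\nu$ and $\operatorname{div}Z=(n-1)H$. Away from $\Sigma$ we have $|Z|<1$.

Set $\psi=b+m$ on $N$, where the constant $m>0$ is so large that
$$W:=q+\psi^2-\kappa\psi+m\operatorname{div}Z-m^2|Z|^2>0\quad\text{on }N. \tag{6}$$
To see that this is possible, expand
$$W=m^2\big(1-|Z|^2\big)+m\big(2b+\operatorname{div}Z-\kappa\big)+\big(q+b^2-\kappa b\big).$$
The three coefficients are continuous on $N$, and the first is nonnegative. By (5) and $\kappa|_\Sigma=0$, the second has a positive lower bound on an open neighbourhood of $\Sigma$. On the compact complement of that neighbourhood, the first has a positive lower bound. So (6) holds for large $m$.

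### Step 4. This potential has no zero mode

Fix $t$ and drop it from the notation. Let $u\in H^1(X,S)$ satisfy $Du=-\psi\theta u$. We show that $u=0$.

Since $|Du|=\psi|u|$, inequality (2) says that
$$\int_X\mathcal E\le0,\qquad\text{where}\quad \mathcal E=|\nabla u|^2+(q-\psi^2)|u|^2. \tag{7}$$

For a unit vector $v$, the endomorphism $c(v)\theta$ is a self-adjoint involution. So $\langle V,v\rangle=\langle c(v)\theta u,u\rangle$ defines a real vector field $V$ on $\Omega$ with $|V|\le|u|^2$. By the product rule,
$$\operatorname{div}V=-\langle\theta Du,u\rangle-\langle\theta u,Du\rangle+\sum_i\langle c(e_i)(\nabla_{e_i}\theta)u,u\rangle\ \ge\ (2\psi-\kappa)|u|^2. \tag{8}$$

**On $M$.** By Cauchy–Schwarz, $T:=|\nabla u|^2-\frac1n|Du|^2\ge0$. We have $\mathcal E=T+(q-\lambda\psi^2)|u|^2$. By (8),
$$\operatorname{div}(\psi V)\ge(2\psi^2-\kappa\psi-|d\psi|)|u|^2.$$
Together with (4), this gives
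$$\mathcal E+\operatorname{div}(\lambda\psi V)\ge T. \tag{9}$$

**On $N$.** Completing a square gives
$$\operatorname{div}(m|u|^2Z)=m|u|^2\operatorname{div}Z+2m\operatorname{Re}\langle\nabla_Zu,u\rangle\ge\big(m\operatorname{div}Z-m^2|Z|^2\big)|u|^2-|\nabla u|^2.$$
Here $\psi$ is constant, so adding $\mathcal E$ and $\psi$ times (8) gives
$$\mathcal E+\operatorname{div}\big(\psi V+m|u|^2Z\big)\ge W|u|^2. \tag{10}$$

**Integration.** Integrate (9) over $M$ and (10) over $N$. The divergence theorem applies to these quadratic expressions in $u$, because smooth sections are dense in $H^1(X,S)$ and the trace map to $L^2(\Sigma,S)$ is continuous. In particular, $u$ has the same trace from both sides of $\Sigma$.

The outward normal of $N$ is $-\nu$. So the two boundary terms are
$$\int_\Sigma b\langle V,\nu\rangle\qquad\text{and}\qquad-\int_\Sigma\big((b+m)\langle V,\nu\rangle+m|u|^2\big).$$
The terms containing $b$ cancel, and (7) yields
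$$0\ \ge\ \int_MT+\int_NW|u|^2+m\int_\Sigma\big(|u|^2+\langle V,\nu\rangle\big).$$
All three integrands are nonnegative, and $W>0$. Hence $u=0$ on $N$ and $T=0$ on $M$.

It follows that $|\nabla u|\le C|u|$ almost everywhere on $X$, with $C=\sup_M\psi$. For $\eta>0$, the function $\log(|u|^2+\eta)\in W^{1,1}(X)$ therefore has gradient bounded by $2C$. So it is $2C$-Lipschitz, and it equals $\log\eta$ on $N$. Since $X$ is connected,
$$|u|^2\le\eta\,e^{2C\operatorname{diam}X}.$$
Letting $\eta\to0$ gives $u=0$.

This holds for every $t\in[0,1]$, contradicting the Lemma. Hence $\deg f=0$. $\blacksquare$

## 4. Even dimensions

Only Step 2 changes. Let $E$ be the positive half-spinor bundle of $S^n$, and let $k$ be its rank. It is standard that $|R^E(v,w)|=\frac12|v\wedge w|$ and $\int_{S^n}\operatorname{ch}E=\pm1$.

Take $S=\mathbb S\otimes(f^*E\oplus\mathbb C^k)$, with $c(v)$ as before. Its Dirac operator $D$ satisfies (2). Let $w:f^*E|_\Omega\to\mathbb C^k$ be the pullback of a unitary trivialization of $E$ over $S^n\setminus\{p\}$. Define $\theta$ and $\kappa$ from $w$ as before, now without the parameter $t$. Again $\kappa=0$ wherever $df=0$.

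Grade $S$ by the spinor chirality tensored with $\operatorname{diag}(1,-1)$. Then $D$ and $\theta$ are both odd. For $\psi$ as in the Lemma, $\psi\theta:H^1\to L^2$ is compact. The Atiyah–Singer index theorem therefore gives
$$\operatorname{ind}(D+\psi\theta)^+=\operatorname{ind}D^+=\int_X\hat A(X)\,f^*(\operatorname{ch}E-k)=\pm\deg f\ne0.$$
This replaces the Lemma, and Steps 3 and 4 apply word for word. $\blacksquare$
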